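\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newenvironment{profile}{\begin{center}\small\setlength{\tabcolsep}{1em}\begin{tabular}{rllll}}{\end{tabular}\end{center}}

\title{Weak Dictators in Set-Valued Voting with Fishburn Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Social choice functions (SCFs) select a set of tied winners on the basis of preferences that may themselves contain ties. We study their manipulability when voters compare sets according to Fishburn's extension, under which one set is better than another only if it is better however a chair ranks the alternatives to break the tie. \citet{BSS22} showed with a SAT solver that no \emph{anonymous} SCF is Pareto-optimal and strategyproof in this sense. This leaves open whether the two axioms concentrate power in an individual voter, as they do in the Gibbard-Satterthwaite theorem. We prove that they do. For any number of voters and $m\geq 3$ alternatives, every Pareto-optimal and strategyproof SCF has a weak dictator, that is, a voter who always finds one of her favorite alternatives among the winners. There are at most two such voters. The proof needs no computer and yields the theorem of Brandt et al.\ as a corollary. We also construct an SCF showing that the conclusion cannot be strengthened to dictatorship or bidictatorship.
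\end{abstract}

\section{Introduction}

The Gibbard-Satterthwaite theorem says that a single-valued voting rule with at least three possible outcomes can only be strategyproof by handing the decision to one voter \citep{Gib73,Sat75}. It assumes no symmetry, so it rules out weighted and hierarchical procedures as well as those that treat all voters alike. However, most voting rules occasionally produce ties. They are therefore modeled as \emph{social choice functions (SCFs)} that return sets of alternatives, and whether they are manipulable depends on how voters compare sets.

If a lie counts as successful whenever it pays off for \emph{some} attitude towards ties, dictatorship theorems reappear in various forms \citep{Fel80,DS00,BDS01,CZ02,Ben02}. It is much harder to obtain such theorems when only unambiguous gains count. Two classical notions of an unambiguous gain are due to \citet{Kel77} and \citet{Fis72}. Kelly's extension assumes that nothing is known about how ties are broken. It is so cautious that returning all Pareto-optimal alternatives is strategyproof \citep[see][]{BBL22}. Fishburn's extension assumes that ties are broken by a fixed but unknown order \citep[see][]{Gar79}. For strict preferences, it still admits appealing SCFs such as the top cycle \citep{BL23}.

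When voters may express indifferences, the known results on Fishburn's extension are negative. The strongest is due to \citet{BSS22}: with at least three voters and three alternatives, no anonymous SCF is Pareto-optimal and Fishburn-strategyproof. It improves on earlier impossibilities of \citet{Gar76} and \citet{BG16} in that it requires neither neutrality nor any connection to majority rule. Its proof solves the case of three voters with a SAT solver and then pads the electorate with completely indifferent voters. Anonymity is essential for this reduction, because a voter who is powerful while most others are indifferent need not remain so when they take sides. Anonymity has been removed for the more demanding notion of even-chance strategyproofness, where \citet{BL25} proved that all winners must be favorites of one of two fixed voters. For Fishburn's extension itself, it has to our knowledge remained open whether Pareto-optimality and strategyproofness give any power to any individual voter.

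We settle this question. A voter is a \emph{weak dictator} (or nominator) if the choice set always contains one of her favorite alternatives. For $m\geq 3$ alternatives, we prove the following.
\begin{itemize}
\item Every Pareto-optimal and strategyproof SCF has at least one and at most two weak dictators (Theorem~\ref{thm:main}).
\item With three or more voters, no such SCF is invariant under a transitive group of permutations of the voters (Corollary~\ref{cor:sym}). This contains the theorem of \citet{BSS22}.
\item If such an SCF satisfies the residual resoluteness condition of \citet{DS00}, it is dictatorial (Corollary~\ref{cor:dict}).
\item Without further conditions, such an SCF need not be bidictatorial (Proposition~\ref{prop:f2}). Thus the conclusion of \citet{BL25} fails for Fishburn's extension.
\end{itemize}

Our method has parallels in the work of \citet{BLS23} on randomized rules with pairwise comparison preferences. These preferences over lotteries are intransitive, so a guarantee against individual deviations says little about groups. Their remedy is to find properties of the outcome that survive every single step when a group changes its preferences one voter at a time, using efficiency to keep some alternative out along the way. Such invariants first show that certain groups control the outcome. They then constrain the outcome of a cyclic profile from several sides until no possibility is left. Fishburn's extension poses the same difficulty because it is incomplete: a group may reach a better set through a sequence of incomparable ones. We find invariants that suit this extension. The main new steps, Lemmas~\ref{lem:back} and~\ref{lem:four}, avoid symmetry assumptions like those of \citet{BLS23} through an analysis of how indifferent voters lend power to others.

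\section{The Model}

Let $A$ be a set of $m$ alternatives and $N=\{1,\dots,n\}$ a set of voters. A \emph{group} is a non-empty subset of $N$. Each voter $i$ has a complete and transitive \emph{preference relation} $\succsim_i$ on $A$ with strict part $\succ_i$. A \emph{profile} $R$ lists the relations of all voters, and $T_i(R)$ is the set of voter $i$'s most preferred alternatives, her \emph{top class}. We write relations as lists from best to worst, with braces around tied alternatives. The symbol $*$ stands for all unlisted alternatives in some strict order. An \emph{SCF} $f$ maps every profile to a non-empty subset of $A$.

\subsection{Fairness and Decisiveness}

An SCF is \emph{anonymous} if it is invariant under all permutations of the voters. A voter $i$ is a \emph{dictator} if $f(R)\subseteq T_i(R)$ for all $R$, and a \emph{weak dictator} if $f(R)\cap T_i(R)\neq\emptyset$ for all $R$. An SCF is \emph{bidictatorial} if there are voters $i$ and $j$ with $f(R)\subseteq T_i(R)\cup T_j(R)$ for all $R$.

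We need two corresponding notions for groups \citep[cf.][]{BBL22}. A group is \emph{decisive} if, for every $x\in A$, we have $f(R)=\{x\}$ whenever all its members have top class $\{x\}$. It is \emph{nominating} if, whenever all its members report the same relation, $f(R)$ intersects the top class of that relation. Supersets of nominating groups are nominating, and $\{i\}$ is nominating exactly when $i$ is a weak dictator.

\subsection{Preferences over Sets}

\emph{Fishburn's extension} compares non-empty sets $X,Y\subseteq A$ as follows:
\[
X\succsim_i Y\iff
\begin{cases}
x\succsim_i y\text{ for all }x\in X\setminus Y,\ y\in Y,\text{ and}\\
x\succsim_i y\text{ for all }x\in X,\ y\in Y\setminus X.
\end{cases}
\]
As usual, $X\succ_i Y$ means that $X\succsim_i Y$ holds and $Y\succsim_i X$ does not.

Most of our arguments involve only three alternatives. If $A=\{x,y,z\}$, we abbreviate the strict relation $x,y,z$ by $xyz$ and the relation $\{x,y\},z$ by $\bar z$. A voter of type $\bar z$ cares only about avoiding $z$. The following comparisons are immediate from the definition.
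\begin{itemize}
\item[(F1)] A voter of type $xyz$ strictly prefers $\{x,y\}$ to each of $\{y\}$, $\{z\}$, $\{y,z\}$, and $A$. She strictly prefers $\{y\}$ to both $\{y,z\}$ and $\{z\}$.
\item[(F2)] A voter of type $\bar z$ strictly prefers every set without $z$ to every set with $z$. She strictly prefers $A$ to every other set that contains $z$.
\end{itemize}

For our examples, we use a well-known consequence of the definition that holds for all $m$.
\begin{itemize}
\item[(F3)] If $X\succ_i Y$ and the utility function $u$ represents $\succsim_i$, then the average of $u$ over $X$ is larger than its average over $Y$.
\end{itemize}
This is clear if $X$ and $Y$ are disjoint. Otherwise, the average over $X$ is at least the average over $X\cap Y$, which is at least the average over $Y$. Since $X\neq Y$, equality in both places would make $u$ constant on $X\cup Y$, and then $Y\succsim_i X$.

\subsection{Efficiency and Incentive-Compatibility}

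An alternative $x$ \emph{Pareto-dominates} $y$ if $x\succsim_i y$ for all voters $i$ and $x\succ_i y$ for at least one. An SCF is \emph{Pareto-optimal} if it never chooses a Pareto-dominated alternative. In this case, $N$ is both decisive and nominating.

An SCF $f$ is \emph{strategyproof} if there are no voter $i$ and profiles $R$ and $R'$, differing only in the relation of $i$, such that $f(R')\succ_i f(R)$. Here, $\succ_i$ refers to her relation in $R$. A deviation to an incomparable set is not a manipulation.

\section{Serial Dictatorships and Their Relatives}

We first describe some SCFs that satisfy both axioms, as they delimit what a dictatorship theorem can claim. Given an order $\pi$ of the voters and a non-empty set $X\subseteq A$, let the voters successively discard all but their best remaining elements of $X$. Let $s_\pi(X)$ be the first surviving alternative in a fixed order of $A$. We list only the first voters of $\pi$; the others follow in increasing order. No element of $X$ Pareto-dominates $s_\pi(X)$, and for fixed $X$ no voter can obtain a better alternative by lying.

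The serial dictatorship $\{s_1(A)\}$ is thus Pareto-optimal and strategyproof, and has exactly one weak dictator. Combining two serial dictatorships gives a familiar rule without a dictator \citep[cf.][]{Fel80,BDS01}.

\begin{proposition}\label{prop:f1}
For $m,n\geq 2$, the SCF $f^1(R)=\{s_{12}(A),s_{21}(A)\}$ is Pareto-optimal and strategyproof, and voters $1$ and $2$ are weak dictators.
\end{proposition}
\begin{proof}
A lie improves neither of the two alternatives, so it does not raise the average utility of the choice set. Strategyproofness follows from (F3). The other claims are clear.
\end{proof}

There are also less obvious examples. In the following one, voter $1$ names a winner, and voters $2$ and $3$ may jointly add a challenger. Let
\[
C=\{z\in A\colon z\succ_2 t\text{ and }z\succsim_3 t\text{ for all }t\in T_1(R)\}
\]
and define
\[
f^2(R)=\begin{cases}
\{s_{132}(A),\,s_{321}(C)\}&\text{if }C\neq\emptyset,\\
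\{s_{132}(A),\,s_{123}(A)\}&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{prop:f2}
For $m,n\geq 3$, the SCF $f^2$ is Pareto-optimal and strategyproof, but not bidictatorial.
\end{proposition}

The proof is in Appendix~\ref{app}. Note that voter $1$ is a weak dictator in all three examples.

\section{Results}

Throughout this section, $f$ is a Pareto-optimal and strategyproof SCF and $m\geq 3$. Section~\ref{sec:groups} develops tools for moving groups of voters. Section~\ref{sec:forbidden} uses them to exclude three ways of distributing power, and Section~\ref{sec:main} shows that an SCF without a weak dictator would exhibit one of the three.

\subsection{Group Deviations}\label{sec:groups}

When we \emph{move} from a profile $R$ to a profile $R'$, the voters whose relations differ, called the \emph{movers}, switch one at a time. The first lemma collects properties of the outcome that are preserved in this process. It plays the role of the invariants of \citet{BLS23} for lotteries on two and three alternatives.

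\begin{lemma}\label{lem:move}
Suppose that we move from $R$ to $R'$.
\begin{enumerate}
\item[(i)] If $f(R)\subseteq X$ and every mover has top class $X$ in $R'$, then $f(R')\subseteq X$.
\item[(ii)] If $f(R)=\{x\}$ and every mover ranks $x$ uniquely last in $R$, then $f(R')=\{x\}$.
\item[(iii)] Suppose that all outcomes along the way are subsets of $\{x,y\}$, and that every mover $i$ has $y\succ_i x$ or $x\succ_i' y$. If $x\in f(R)$, then $x\in f(R')$.
\item[(iv)] Suppose that $m=3$ and every mover has type $\bar z$ in $R$. If $z\in f(R)$, then $z\in f(R')$. If in addition $f(R)\neq A$, then $f(R')\neq A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction, it suffices to consider a single mover. For (i), a voter with top class $X$ strictly prefers every subset of $X$ to every set not contained in $X$. If the claim failed, she would manipulate from $R'$ to $R$. For (ii), the mover strictly prefers every other set to $\{x\}$ in $R$. If (iii) fails, then $f(R')=\{y\}$ while $f(R)$ is $\{x\}$ or $\{x,y\}$. The mover then manipulates from $R$ to $R'$ if $y\succ_i x$, and from $R'$ to $R$ if $x\succ_i' y$. Finally, a failure of (iv) is a manipulation from $R$ to $R'$ by (F2).
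\end{proof}

We will often use (iv) in reverse: an alternative $z$ that is not chosen remains unchosen when voters move \emph{to} type $\bar z$.

The next lemma is essentially due to \citet{BBL22}, who work with Kelly's extension. We include a proof to keep the paper self-contained. Its second step follows the derivation of the absolute winner property by \citet{BLS23}.

\begin{lemma}\label{lem:dual}
If a group $G$ is not nominating, then $N\setminus G$ is decisive.
\end{lemma}
\begin{proof}
Let $H=N\setminus G$, which is non-empty because $N$ is nominating. We say that $H$ \emph{wins with} $x$ if the outcome is $\{x\}$ in some profile of the following form, where $w\neq x$.
\begin{profile}
& $G$: $w,x,*$ & $H$: $x,w,*$
\end{profile}

\emph{Step 1: $H$ wins with some alternative.} Take a profile in which the members of $G$ report a common relation $\succsim$ and the outcome $X$ misses its top class. Let $w$ be in this top class and let $x$ be a $\succsim$-best element of $X$. Move $H$ to $X,w,*$. By Lemma~\ref{lem:move}(i), the outcome is a subset of $X$. By Pareto-optimality, all its elements are tied with $x$ under $\succsim$.

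Now move $G$ to $w,x,*$. Once some member of $G$ reports this relation, $x$ Pareto-dominates the rest of $X$ and $w$ Pareto-dominates everything outside $X\cup\{w\}$. Under $\succsim$, both $\{w\}$ and $\{w,x\}$ are strictly better than any set of alternatives tied with $x$. Hence the outcome is $\{x\}$ after each switch. It remains $\{x\}$ when $H$ moves to $x,w,*$, by Lemma~\ref{lem:move}(i).

\emph{Step 2: If $H$ wins with $x$, the outcome is $\{x\}$ whenever all members of $H$ have top class $\{x\}$.} Starting from the displayed profile, move $G$ to $w,*,x$. All alternatives other than $w$ and $x$ are Pareto-dominated by $w$ throughout. If $w$ were chosen at the end, Lemma~\ref{lem:move}(iii) applied to the reverse move would show that it is chosen at the start. So the outcome is still $\{x\}$. By parts (ii) and (i) of the lemma, $G$ may now report anything, and $H$ may report any relations with top class $\{x\}$.

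\emph{Step 3: If $H$ wins with $x$, it wins with every $y\neq x$.} Choose $z\notin\{x,y\}$ and let $G$ report $z,y,*$. If $H$ reports $x,*$, the outcome is $\{x\}$ by Step 2. Move $H$ to $\{x,y\},*$. The outcome is contained in $\{x,y\}$ by Lemma~\ref{lem:move}(i), and $y$ Pareto-dominates $x$, so the outcome is $\{y\}$. It remains $\{y\}$ when $H$ moves to $y,z,*$.

Together, the three steps show that $H$ is decisive.
\end{proof}

\subsection{Forbidden Distributions of Power}\label{sec:forbidden}

In this subsection, $A=\{a,b,c\}$. The first restriction says that the power to nominate cannot be spread widely.

\begin{lemma}\label{lem:three}
There are no three pairwise disjoint nominating groups.
\end{lemma}
\begin{proof}
Otherwise, by enlarging one of them, we obtain a partition of $N$ into nominating groups $G_1$, $G_2$, and $G_3$. Consider the following profiles.
\begin{profile}
$R^1$: & $G_1$: $abc$ & $G_2$: $\bar c$ & $G_3$: $cab$\\
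$R^2$: & $G_1$: $abc$ & $G_2$: $bac$ & $G_3$: $cab$
\end{profile}
We have $c\in f(R^1)$ because $G_3$ is nominating, and $f(R^1)\neq A$ because $a$ Pareto-dominates $b$. Lemma~\ref{lem:move}(iv) gives $f(R^2)\neq A$. But each alternative is nominated by one of the groups in $R^2$.
\end{proof}

The second restriction excludes, among other things, majority rule among three voters.

\begin{lemma}\label{lem:pair}
Every decisive group of two voters contains a weak dictator.
\end{lemma}
\begin{proof}
Suppose that $\{1,2\}$ is decisive and that neither voter is a weak dictator. By Lemma~\ref{lem:dual}, $N\setminus\{1\}$ and $N\setminus\{2\}$ are decisive. Let $K=N\setminus\{1,2\}$, which may be empty.
\begin{profile}
$R^1$: & $1$: $acb$ & $2$: $cab$ & $K$: $\bar b$\\
$R^2$: & $1$: $abc$ & $2$: $bca$ & $K$: $\bar b$\\
$R^3$: & $1$: $abc$ & $2$: $bca$ & $K$: $cab$
\end{profile}
Pareto-optimality gives $f(R^1)\subseteq\{a,c\}$. After exchanging the names of voters $1$ and $2$ and of alternatives $a$ and $c$ if necessary, we have $c\in f(R^1)$. Then $f(R^2)\neq\{a\}$, since otherwise parts (i) and (ii) of Lemma~\ref{lem:move} would give $f(R^1)=\{a\}$. Also $b\notin f(R^2)$: if $K$ reported $abc$ instead, the decisive group $N\setminus\{2\}$ would enforce $\{a\}$, and Lemma~\ref{lem:move}(iv) applies.

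As long as voters $1$ and $2$ report $abc$ and $bca$, voter $1$ can obtain $\{b\}$ by ranking $b$ first. By (F1), the outcome of such a profile is neither $\{c\}$ nor $\{b,c\}$. In particular, $f(R^2)=\{a,c\}$.

Now move from $R^2$ to $R^3$. If the outcome before a switch is $\{a,c\}$, the mover, now of type $cab$, can restore it by switching back. By (F1), the outcome after the switch is therefore $\{c\}$, $\{b,c\}$, or $\{a,c\}$, and we have just excluded the first two. Thus $f(R^3)=\{a,c\}$. But $N\setminus\{1\}$ is decisive, so voter $2$ obtains $\{c\}$ by ranking $c$ first in $R^3$. This is a manipulation by (F1).
\end{proof}

The third restriction rests on the behavior of indifferent voters. For disjoint groups $G$ and $K$, we say that $K$ \emph{backs} $G$ if, for every way of naming the three alternatives $x$, $y$, and $z$, the alternative $x$ is chosen in the following profile.
\begin{profile}
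& $G$: $xyz$ & $K$: $\bar z$ & $N\setminus(G\cup K)$: $\bar x$
\end{profile}
Here $y$ Pareto-dominates $z$, so the outcome is never $A$ and the contest is between $x$ and $y$. Backing means that $G$ gets its favorite chosen although $K$ is merely indifferent and everyone else is opposed. The next lemma gives a condition under which the indifference of $K$ is as good as its support.

\begin{lemma}\label{lem:back}
Let $G$, $H$, and $K$ be pairwise disjoint groups. If $G\cup H$ and $G\cup K$ are nominating and $H$ is not, then $K$ backs $G$.
\end{lemma}
\begin{proof}
The assumptions do not refer to particular alternatives, so it suffices to treat $(x,y,z)=(a,b,c)$. Let $Q$ be the possibly empty set of remaining voters.
\begin{profile}
$R^1$: & $G$: $acb$ & $H$: $\bar a$ & $K$: $acb$ & $Q$: $\bar a$\\
$R^2$: & $G$: $acb$ & $H$: $cba$ & $K$: $\bar c$ & $Q$: $bac$\\
$R^3$: & $G$: $acb$ & $H$: $bac$ & $K$: $\bar c$ & $Q$: $bac$\\
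$R^4$: & $G$: $abc$ & $H$: $\bar a$ & $K$: $\bar c$ & $Q$: $\bar a$
\end{profile}

\emph{Step 1: Whenever $G\cup K$ reports $acb$, the outcome is $\{a\}$, $\{a,b\}$, or $\{a,c\}$.} In $R^1$, the group $G\cup K$ nominates $a$, and $c$ Pareto-dominates $b$. Hence $a\in f(R^1)\neq A$. By Lemma~\ref{lem:move}(iv), both properties persist whatever the voters in $H\cup Q$ report.

\emph{Step 2: Alternative $c$ is not chosen in any profile $R$ on the way from $R^2$ to $R^3$, including the endpoints.} Let $R'$ arise from $R$ by letting $K$ report $acb$. By Lemma~\ref{lem:move}(iv), it suffices to show that $c\notin f(R')$. Let $R''$ arise from $R'$ by also letting all voters of type $bac$ report $acb$. Everyone outside $H$ ranks $a$ first in $R''$, so $f(R'')=\{a\}$ by Lemma~\ref{lem:dual}. Now move from $R''$ to $R'$. Step 1 applies throughout. By (F1), a voter of type $bac$ strictly prefers both $\{a\}$ and $\{a,b\}$ to $\{a,c\}$. The first mover whose switch produced $\{a,c\}$ would therefore manipulate by switching back. Thus $c\notin f(R')$.

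\emph{Step 3: $a\in f(R^4)$.} Suppose that $f(R^2)=\{b\}$. By Lemma~\ref{lem:move}(ii), the outcome stays $\{b\}$ when $G$ moves to $cba$, although $G\cup H$ then nominates $c$. So $f(R^2)\neq\{b\}$, and Step 2 gives $a\in f(R^2)$. The members of $H$ prefer $b$ to $a$, so Step 2 and Lemma~\ref{lem:move}(iii) give $a\in f(R^3)$.

From $R^3$, first move $G$ to $abc$, during which $a$ Pareto-dominates $c$. Then move $H\cup Q$ to $\bar a$, during which $b$ Pareto-dominates $c$. Lemma~\ref{lem:move}(iii) applies to both moves and shows that $a\in f(R^4)$.
\end{proof}

We now use five instances of backing to constrain the outcome of a single profile.

\begin{lemma}\label{lem:four}
There is no partition of $N$ into groups $G_1,G_2,G_3,G_4$ such that $G_1\cup G_2$, $G_2\cup G_3$, $G_3\cup G_4$, and $G_4\cup G_1$ are nominating while $G_1$, $G_3$, and $G_4$ are not.
\end{lemma}
\begin{proof}
Suppose that there is such a partition. We write profiles as quadruples that list the types of $G_1,\dots,G_4$. In each row of the following table, Lemma~\ref{lem:back} with the indicated group $H$ shows that the given alternative is chosen in the given profile. In none of these profiles is the outcome $A$.
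\begin{center}\small
\begin{tabular}{clclc}
& Backing & $H$ & Profile & Chosen\\\hline
(1) & $G_1$ backs $G_4$ & $G_3$ & $(\bar c,\ \bar a,\ \bar a,\ abc)$ & $a$\\
(2) & $G_2$ backs $G_3$ & $G_4$ & $(\bar c,\ \bar a,\ cba,\ \bar c)$ & $c$\\
(3) & $G_3$ backs $G_4$ & $G_1$ & $(\bar a,\ \bar a,\ \bar b,\ acb)$ & $a$\\
(4) & $G_2$ backs $G_1$ & $G_4$ & $(bca,\ \bar a,\ \bar b,\ \bar b)$ & $b$\\
(5) & $G_3$ backs $G_2$ & $G_1$ & $(\bar c,\ cab,\ \bar b,\ \bar c)$ & $c$
\end{tabular}
\end{center}
We show that no outcome is possible for
\[
R^*=(\bar c,\ \bar a,\ \bar b,\ abc).
\]

\emph{Step 1: $b\notin f(R^*)$.} The profile $(\bar c,\bar a,cba,abc)$ is reached from (1) by moving $G_3$ and from (2) by moving $G_4$. By Lemma~\ref{lem:move}(iv), its outcome contains $a$ and $c$ and differs from $A$, so it is $\{a,c\}$. Moving $G_3$ to $\bar b$ leads to $R^*$ and keeps $b$ unchosen.

\emph{Step 2: $c\notin f(R^*)$.} The profile $(bca,\bar a,\bar b,acb)$ is reached from (3) by moving $G_1$ and from (4) by moving $G_4$. As in Step 1, its outcome is $\{a,b\}$. Now move $G_4$ from $acb$ to $abc$. Every profile along the way differs from (4) only in the relations of $G_4$. By Lemma~\ref{lem:move}(iv), its outcome is therefore $\{b\}$, $\{a,b\}$, or $\{b,c\}$. By (F1), a voter of type $abc$ strictly prefers $\{a,b\}$ to the other two sets, so no switch changes the outcome. Thus $f(bca,\bar a,\bar b,abc)=\{a,b\}$. Moving $G_1$ to $\bar c$ leads to $R^*$ and keeps $c$ unchosen.

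\emph{Step 3: $f(R^*)\neq\{a\}$.} The members of $G_2$ rank $a$ uniquely last in $R^*$. If $f(R^*)=\{a\}$, Lemma~\ref{lem:move}(ii) gives $f(\bar c,cab,\bar b,abc)=\{a\}$. But this profile is reached from (5) by moving $G_4$, so its outcome contains $c$ by Lemma~\ref{lem:move}(iv).

The three steps contradict $f(R^*)\neq\emptyset$.
\end{proof}

\subsection{Weak Dictatorship}\label{sec:main}

We can now prove the main result. Like \citet{BSS22}, we use a completely indifferent voter to pass between electorates of different sizes. A weak dictator of the smaller electorate need not be one of the larger electorate, but she forms a nominating pair with the added voter. Varying the added voter produces more nominating pairs than the previous lemmas allow.

\begin{theorem}\label{thm:main}
If $m\geq 3$, every Pareto-optimal and strategyproof SCF has at least one and at most two weak dictators. If it has two, they form a decisive group.
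\end{theorem}
\begin{proof}
We first reduce the problem to three alternatives. Fix $a,b,c\in A$. Given a profile on $\{a,b,c\}$, append all other alternatives at the bottom of every relation in a fixed order and apply $f$. The appended alternatives are Pareto-dominated, so this defines an SCF $f'$ on $\{a,b,c\}$, which inherits both axioms. A group that is nominating for $f$ is nominating for $f'$. If a group is not nominating for $f$, its complement is decisive for $f$ by Lemma~\ref{lem:dual} and hence for $f'$, so the group is not nominating for $f'$. Thus $f$ and $f'$ have the same nominating groups.

Lemma~\ref{lem:three} now shows that there are at most two weak dictators. If there are two and $n>2$, it also shows that the remaining voters do not form a nominating group, so the pair is decisive by Lemma~\ref{lem:dual}. For $n=2$, the pair is decisive by Pareto-optimality.

It remains to find a weak dictator when $A=\{a,b,c\}$. We use induction on $n$, the case $n=1$ being Pareto-optimality. Let $n\geq 2$ and suppose that $f$ has no weak dictator. By Lemma~\ref{lem:pair}, no pair of voters is decisive. Hence $n\geq 3$, and Lemma~\ref{lem:dual} shows that
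\begin{equation}\label{eq:comp}
N\setminus\{i,j\}\text{ is nominating for all distinct }i,j\in N.\tag{$\dagger$}
\end{equation}
As no single voter is nominating, it follows that $n\geq 4$.

We claim that every voter $k$ belongs to a nominating pair. Fixing the relation of $k$ to be complete indifference defines a Pareto-optimal and strategyproof SCF for the other $n-1$ voters. By induction, it has a weak dictator $i$. So $b$ is chosen when $k$ is completely indifferent, $i$ reports $bac$, and everyone else reports $abc$. A voter with the relation $b,\{a,c\}$ strictly prefers every set with $b$ to every set without $b$. Hence $b$ is still chosen when $k$ switches to this relation. Thus $N\setminus\{i,k\}$ is not decisive, and $\{i,k\}$ is nominating by Lemma~\ref{lem:dual}.

Next, there are two distinct nominating pairs that share a voter. For $n=4$, this holds because every pair is nominating by \eqref{eq:comp}. For $n\geq 5$, at least three nominating pairs are needed to cover all voters, and they cannot be pairwise disjoint by Lemma~\ref{lem:three}.

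Let $\{v,k\}$ and $\{v,\ell\}$ be such pairs and put
\[
G_1=\{k\},\qquad G_2=N\setminus\{k,\ell,v\},\qquad G_3=\{\ell\},\qquad G_4=\{v\}.
\]
The set $G_2$ is non-empty because $n\geq 4$. The unions $G_3\cup G_4$ and $G_4\cup G_1$ are nominating by choice, and $G_1\cup G_2$ and $G_2\cup G_3$ are nominating by \eqref{eq:comp}. None of the three singletons is nominating. This contradicts Lemma~\ref{lem:four}.
\end{proof}

The theorem rules out much weaker forms of equal treatment than anonymity, such as two-tier systems with interchangeable districts of equal size.

\begin{corollary}\label{cor:sym}
If $m,n\geq 3$, no Pareto-optimal and strategyproof SCF is invariant under a transitive group of permutations of the voters. In particular, none is anonymous.
\end{corollary}
\begin{proof}
The set of weak dictators would be invariant under these permutations, and therefore empty or equal to $N$.
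\end{proof}

Following \citet{DS00}, an SCF is \emph{residually resolute} if it returns a single winner whenever all voters report the same strict relation, except that one of them may exchange the two best alternatives.

\begin{corollary}\label{cor:dict}
If $m\geq 3$, every Pareto-optimal, strategyproof, and residually resolute SCF has a dictator.
\end{corollary}
\begin{proof}
The case $n=1$ is clear. Otherwise, let $i$ be a weak dictator. If she reports $b,a,*$ and all others report $a,b,*$, with a common order on the remaining alternatives, the outcome is $\{b\}$. So $N\setminus\{i\}$ is not nominating, and $\{i\}$ is decisive by Lemma~\ref{lem:dual}. In any profile $R$, voter $i$ can thus obtain $\{x\}$ for some $x\in T_i(R)$. Lemma~\ref{lem:move}(i) gives $f(R)\subseteq T_i(R)$.
\end{proof}

\begin{remark}
Each assumption of Theorem~\ref{thm:main} is needed when $n\geq 3$. The SCF that always returns one fixed alternative is strategyproof, and Borda's rule is Pareto-optimal. For $m=2$, majority rule satisfies both axioms. None of these has a weak dictator.
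\end{remark}

\begin{remark}
Indifferences are needed as well. For strict preferences, consider the SCF that returns an alternative ranked first by more than half of the voters if there is one, and all top-ranked alternatives otherwise. It is Pareto-optimal and has no weak dictator for $n\geq 3$. It is strategyproof by (F3) and \citet[Theorem~2]{BL25}.
\end{remark}

\begin{remark}
The theorem fails for Kelly's extension. The SCF that returns all Pareto-optimal alternatives is strategyproof in that sense, and every voter is a weak dictator for it.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also applies to randomized rules that choose a set $f(R)$ and then draw from it with probabilities proportional to fixed positive weights of the alternatives. The argument for (F3) works for weighted averages, so every manipulation of $f$ yields a stochastically dominating lottery. If such a rule is \emph{ex post} efficient and no voter can obtain a stochastically dominating lottery by lying, then $f$ has one or two weak dictators.
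\end{remark}

\section{Conclusion}

When preferences may contain ties, Pareto-optimality and Fishburn-strategyproofness alone force a voting rule to single out one or two voters who can always place a favorite among the winners. This turns the impossibility of \citet{BSS22} into a dictatorship theorem for every number of voters and every $m\geq 3$. It also shows that invariant-based arguments like those of \citet{BLS23} need neither lotteries nor symmetry.

We have not characterized all SCFs that satisfy the two axioms, and $f^2$ indicates that such a characterization would be more intricate than for even-chance strategyproofness. A concrete question is whether a unique weak dictator always belongs to a decisive group whose size is bounded independently of $n$. Another is whether the existence of a weak dictator extends to randomized rules whose probabilities are not derived from fixed weights.

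\appendix
\section{Omitted Proof}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:f2}]
Any alternative that Pareto-dominates an element of $C$ belongs to $C$. Hence $s_{321}(C)$ is Pareto-optimal when $C\neq\emptyset$, and so $f^2$ is Pareto-optimal.

To see that $f^2$ is not bidictatorial, consider the following profiles, in which any further voters report the same relation as voter $2$.
\begin{profile}
$R^1$: & $1$: $a,b,c,*$ & $2$: $b,c,a,*$ & $3$: $c,a,b,*$\\
$R^2$: & $1$: $a,b,c,*$ & $2$: $b,a,c,*$ & $3$: $c,b,a,*$
\end{profile}
Since $f^2(R^1)=\{a,c\}$, the two voters would have to be $1$ and $3$. However, $f^2(R^2)=\{a,b\}$, and neither of them ranks $b$ first in $R^2$.

For strategyproofness, fix a profile $R$ and let $T=T_1(R)$. Write $Y=f^2(R)=\{x,y\}$, where $x=s_{132}(A)$ and $y$ is the second alternative in the definition of $f^2$ (possibly $y=x$). Note that $x$ is a $\succsim_3$-best element of $T$. If $C=\emptyset$, then $y$ is a $\succsim_2$-best element of $T$; otherwise $y\notin T$. Let $T'$, $C'$, $x'$, $y'$, and $Y'$ be the corresponding objects after a deviation by voter $i$, and suppose that $Y'\succ_i Y$. Serial dictatorships cannot be manipulated, so $x\succsim_i x'$. By (F3), it follows that $y'\succ_i y$. We derive a contradiction for each $i$.

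\emph{Case 1: $i=1$.} Since $y'\succ_1 y$, we have $y\notin T$, so $y\in C$. Every element of $Y'\setminus Y$ is at least as good as $x$ and thus lies in $T$. If $y\in Y'$, then $x\notin Y'$ because $Y'\neq Y$ and $|Y'|\leq 2$, and Fishburn's extension would require $y\succsim_1 x$. Hence $y\notin Y'$ and $Y'\subseteq T$. As $y\in C$, we obtain $y\succsim_3 x'$, $y\succsim_3 y'$, and $y\succ_2 y'$. In both branches of the definition, $x'\succsim_3 t$ and $y'\succsim_2 t$ for all $t\in T'$. Thus $y\in C'$, and so $y'$ is the outcome of $s_{321}$ on $C'$. This contradicts $y\succsim_3 y'$ and $y\succ_2 y'$.

In the remaining cases, $T'=T$.

\emph{Case 2: $i=2$.} Suppose that $C=\emptyset$. Then $y'\succ_2 y$ means that $y'\succ_2 t$ for all $t\in T$. In particular $y'\notin T$, so $y'\in C'$ and $y'\succsim_3 t$ for all $t\in T$. This puts $y'$ in $C$, a contradiction. Suppose that $C\neq\emptyset$. Then $y\succ_2 x'$ because $x'\in T$. Since also $y\neq y'$, we have $y\in Y\setminus Y'$, and $Y'\succsim_2 Y$ would require $x'\succsim_2 y$.

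\emph{Case 3: $i=3$.} Suppose that $C\neq\emptyset$. Then $y'\succ_3 y\succsim_3 t$ for all $t\in T$. Hence $y'\notin T$, so $y'\in C'$ and therefore $y'\in C$. This contradicts that $y$ is $\succsim_3$-best in $C$. If $C=C'=\emptyset$, then $y'\succ_3 y$ is a manipulation of $s_{123}$. If $C=\emptyset\neq C'$, then $y'\succ_2 t$ for all $t\in T$, and $y'\notin C$ implies $x\succ_3 y'$. But $Y\subseteq T$, so $y'\in Y'\setminus Y$, and $Y'\succsim_3 Y$ would require $y'\succsim_3 x$.

\emph{Case 4: $i\geq 4$.} Here $C'=C$, so $y'\succ_i y$ is a manipulation of a serial dictatorship on a fixed set.
\end{proof}

\end{document}
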